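\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}

\begin{document}

\title{A Short Proof of the Type I Estimate for Collapsing K\"ahler Ricci Flow on Ruled Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xu and Zhang proved that a K\"ahler Ricci flow which collapses a $\PP^1$-fibration over a curve in finite time has Type I curvature away from the singular fibers. We give a short proof in which all limits are smooth. A maximum principle shows that the horizontal coordinate field becomes orthogonal to the fibers, so that every blow-up limit splits off a factor $\CC$. The cylindrical model and the sharp collapse rate of the fibers follow.
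\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,\omega_0)$ be a compact K\"ahler manifold, and suppose that the K\"ahler Ricci flow
\[
 \partial_t\omega=-\Ric(\omega),\qquad \omega(0)=\omega_0,
\]
has maximal existence time $T<\infty$. The singularity is of Type~I when $(T-t)|\Rm|$ stays bounded. In that case it is modeled on a smooth shrinking soliton \cite{Nab,EMT}. We write $c_1(M)$ for the class of the Ricci form, so that the K\"ahler class tends to $[\omega_0]-Tc_1(M)$.

If this limit comes from the base of a fibration, the fibers collapse. For projective bundles the collapse was studied under symmetry in \cite{SW,Fong}, and in general by Song--Sz\'ekelyhidi--Weinkove \cite{SSW}. Fu--Zhang \cite{FZ} treated Fano bundles, and Jian--Song--Tian \cite{JST} obtained Type~I scalar curvature bounds near suitably chosen fibers.

The full curvature bound for $\PP^1$ fibers is due to Xu--Zhang \cite{XZ1} and, independently, Jian--Song \cite{JS1}. Cifarelli--Conlon--Hallgren--Zhang \cite{CCHZ} gave another proof. Their paper and \cite{XZ2} also cover singular fibers, which together with \cite{CHM} and the known Fano case settles all K\"ahler surfaces. The proofs in \cite{XZ1,JS1,CCHZ} rest on Bamler's compactness and structure theory \cite{Bam1,Bam2}. They classify the tangent flows, which are a priori singular, and then need a second argument to handle moving base points. A further proof \cite{JS2}, valid for K\"ahler--Einstein fibers, first bounds the scalar curvature and the fiber diameter and then studies the limit spaces and their entropy. For the last two bounds in general, see \cite{JS3,JS4}.

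This paper reproves the main theorem of \cite{XZ1} with classical tools. Let $p\colon M\to\Sigma$ be a holomorphic map from a compact K\"ahler surface onto a compact Riemann surface, with general fiber $\PP^1$. Put $F_q=p^{-1}(q)$, let $\Delta$ be the finite set of $q$ with $F_q\not\cong\PP^1$, and let $\omega_\Sigma$ be a K\"ahler form on $\Sigma$.

\begin{theorem}[Main Theorem, {\cite[Theorem 1.2]{XZ1}}]\label{main}
Assume that $[\omega_0]-Tc_1(M)=[p^*\omega_\Sigma]$. For each compact $\cK\subset\Sigma\setminus\Delta$ there is a constant $C_\cK$ such that
\[
 \sup\nolimits_{p^{-1}(\cK)}|\Rm_{\omega(t)}|_{\omega(t)}\le\frac{C_\cK}{T-t},\qquad 0\le t<T.
\]
\end{theorem}

For a ruled surface we may take $\cK=\Sigma$, so the singularity is of Type~I. The proof also recovers the singularity model and the collapse rate found in \cite{XZ1,JS1}.

\begin{corollary}\label{rate}
In the setting of Theorem \ref{main}, let $a_i\in p^{-1}(\cK)$ and $t_i\to T$. The flows rescaled by $(T-t_i)^{-1}$ at $(a_i,t_i)$ subconverge smoothly to the round shrinking cylinder $\CC\times\PP^1$. Moreover, uniformly for $q\in\cK$,
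\[
 \lim_{t\to T}\,(T-t)^{-1/2}\diam\bigl(F_q,g(t)|_{F_q}\bigr)=\pi .
\]
\end{corollary}

\paragraph{Outline of the proof.}
Near a regular fiber, $M$ is the product of a disc, with coordinate $z=x+\sqrt{-1}\,y$, and $\PP^1$. Consider
\[
 P=|\partial_z|^2\,|dz|^2\ \ge 1 .
\]
This is a subsolution of the heat equation, and it equals $1$ exactly where $\partial_z$ is orthogonal to the fiber. The first step is to prove that $P\to1$ as $t\to T$. The excess $P-1$ is controlled by the Jacobians of two maps $(x,y,f)$ into $\RR^3$, where $f$ is a horizontal derivative of the K\"ahler potential and solves the heat equation. There is too little volume for such a map to be nearly onto at scale $\sqrt{T-t}$, so it misses a ball. A barrier issuing from the missed ball then forces the Jacobian to vanish at the points that matter.

The second step is a blow-up at the curvature scale. Since $P\to1$, the limit is the product of $\CC$ and a noncollapsed two-dimensional flow. If the Type~I bound failed, this factor would be nonflat and eternal, and no such flow exists.

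The convergence $P\to1$ is uniform and is proved before any limit is taken. This is why no tangent flows, orbifolds, pointed entropies or scalar curvature upper bounds appear. Besides the maximum principle, we need only Perelman's entropy bound and noncollapsing theorem, Hamilton's compactness theorem, and the classification of two-dimensional $\kappa$-solutions.

\paragraph{Relation to earlier arguments.}
The estimates of Section \ref{sec:prelim} are known, and we include their short proofs. In particular, the observation that horizontal derivatives of the potential solve the heat equation and have bounded gradient is due to Jian--Song \cite[Section 3]{JS2}. The magnified base coordinate is passed to the limit as in \cite{JST,XZ1,JS1}. The volume count in Lemma \ref{gap} is in the spirit of Perelman's diameter estimate \cite{SeT} and the packing arguments of \cite{JS1}. The barrier in Lemma \ref{barrier} is of the kind used for the strong maximum principle \cite{Nir}. What we believe to be new is their combination in Proposition \ref{orth}, and its use to split blow-up limits at every scale. We do not treat singular fibers.

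\section{Preliminaries}\label{sec:prelim}

From now on the hypothesis of Theorem \ref{main} is in force, and $c,C$ are positive constants independent of $t$. The Riemannian metric $g$ of $\omega$ satisfies $\partial_tg=-\Ric_g$, and its scalar curvature satisfies $R\ge-C$. Put
\[
 \Box=\partial_t-\tr_\omega\ddb=\partial_t-\tfrac12\Delta_g .
\]
We call $f$ \emph{caloric} if $\Box f=0$, and a \emph{subsolution} if $\Box f\le0$. Real tensors are measured with $g$, and holomorphic tensors with the Hermitian metric $g_{i\bar j}$. We use the standard Bochner formulas along the flow. For real caloric functions $f,\tilde f$,
\begin{equation}\label{bochner}
 \Box f^2=-|\nabla f|^2,\qquad
 \Box\langle\nabla f,\nabla\tilde f\rangle=-\langle\nabla^2f,\nabla^2\tilde f\rangle .
\end{equation}
For a holomorphic tensor field $S$ that does not depend on $t$,
\begin{equation}\label{holo}
 \Box|S|^2=-|\nabla S|^2,\qquad \Box\log|S|^2\le0\quad\text{where }S\ne0 .
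\end{equation}

\subsection{Estimates near a regular fiber}

Choose a volume form $\Omega$ with $T\Ric(\Omega)=\omega_0-p^*\omega_\Sigma$, and set $\varphi=\int_0^t\log(\omega^2/\Omega)\,dt'$. Then
\begin{equation}\label{MA}
 \omega=p^*\omega_\Sigma+(T-t)\Ric(\Omega)+\ddb\varphi .
\end{equation}

\begin{lemma}[\cite{SoT,SSW}]\label{schwarz}
The functions $\varphi$ and $\rho=\tr_\omega p^*\omega_\Sigma$ are bounded on $M\times[0,T)$.
\end{lemma}

\begin{proof}
Since $\ddot\varphi=-R/2\le C$, both $\dot\varphi$ and $\varphi$ are bounded above. By \eqref{MA}, the function $v=(T-t)\dot\varphi+\varphi$ satisfies $\Box v=\rho-2\ge-2$, so it is bounded below. Hence $v$ and $\varphi$ are bounded. Locally $\rho$ is $|dz|^2$ times a fixed positive function on $\Sigma$, so \eqref{holo} gives $\Box\log\rho\le C_0\rho$ where $\rho>0$. Thus
\[
 \Box\bigl(\log\rho-(C_0+1)v\bigr)\le-\rho+2(C_0+1),
\]
and the maximum principle bounds $\rho$.
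\end{proof}

Fix $q\in\Sigma\setminus\Delta$. By adjunction a smooth rational fiber is not multiple, so $p$ is a submersion along $F_q$. A proper holomorphic submersion with isomorphic fibers is locally trivial \cite{FG}. We may therefore identify a neighborhood of $F_q$ with $\{|z|<4\}\times\PP^1$, where $z=x+\sqrt{-1}\,y$ is a coordinate centered at $q$. Write $\cU_r=\{|z|\le r\}\times\PP^1$, and let $w$ denote a local coordinate on $\PP^1$.

\begin{lemma}[\cite{SSW,FZ}, {\cite[Proposition 2.1]{JS1}}]\label{horizontal}
After shrinking the disc and rescaling $z$, we have on $\cU_3\times[0,T)$
\begin{equation}\label{twosided}
 c\le|dz|^2\le C,\qquad c\le|\partial_z|^2\le C .
\end{equation}
\end{lemma}

\begin{proof}
The sheaf $p_*T_M$ is coherent by Grauert's theorem. Hence $p_*T_M\otimes\mathcal L$ is globally generated for a sufficiently positive line bundle $\mathcal L$ on $\Sigma$. So near $F_q$ we can write $\partial_z=\sum\alpha_js_j$, with finitely many $s_j\in H^0(M,T_M\otimes p^*\mathcal L)$ and local holomorphic sections $\alpha_j$ of $\mathcal L^{-1}$. Fix a metric on $\mathcal L$. Its curvature adds one term to \eqref{holo}, giving $\Box|s_j|^2\le C\rho|s_j|^2\le C|s_j|^2$ on $M$. Thus the $s_j$ are bounded, and so is $\partial_z$. Lemma \ref{schwarz} bounds $dz$. The lower bounds follow from $dz(\partial_z)=1$.
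\end{proof}

Normalize the Fubini--Study form by $\Ric(\omega_{FS})=\omega_{FS}$, and put $\Omega_0=\sqrt{-1}\,dz\wedge d\bar z\wedge\omega_{FS}$. On the product neighborhood write $\Omega=e^{\ell}\Omega_0$ and $\omega_\Sigma=\ddb\beta$. By \eqref{MA}, the function $\phi=\varphi+\beta-(T-t)\ell$ satisfies
\begin{equation}\label{local}
 \omega=(T-t)\omega_{FS}+\ddb\phi,\qquad \dot\phi=\log(\omega^2/\Omega_0).
\end{equation}
Each fiber has area $4\pi(T-t)$, and $dV_g=|dz|^{-2}\sqrt{-1}\,dz\wedge d\bar z\wedge\omega$. So \eqref{twosided} gives
\begin{equation}\label{tube}
 \Vol_{g(t)}\bigl(\cU_1\cap\{|z-z_0|<r\}\bigr)\le Cr^2(T-t)\qquad(z_0\in\CC,\ r>0).
\end{equation}

\begin{lemma}[{\cite[Section 3]{JS2}}]\label{caloric}
The functions $(f_1,f_2,f_3,f_4)=(x,y,\phi_x,\phi_y)$ are caloric, and there is a constant $\Lambda$ with $\sum_j|\nabla f_j|^2\le\Lambda$ on $\cU_1\times[0,T)$.
\end{lemma}

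\begin{proof}
For $x$ and $y$ this follows from \eqref{twosided}. Let $f$ be $\phi_x$ or $\phi_y$. The forms $\omega_{FS}$ and $\Omega_0$ are invariant under translation in $z$, so differentiating \eqref{local} gives $\Box f=0$. On $\cU_3$ both $\phi$ and $\phi_{z\bar z}=|\partial_z|^2$ are bounded. The interior gradient estimate for Poisson's equation, applied on each horizontal disc, then bounds $f$ on $\cU_2$.

Take a cutoff $\chi(z)$ that equals $1$ on $\cU_1$ and vanishes near $\partial\cU_2$. By \eqref{twosided}, $\nabla\chi$ and $\Box\chi$ are bounded, so
\[
 \Box(\chi^2|\nabla f|^2)\le-\chi^2|\nabla^2f|^2+C\chi|\nabla f||\nabla^2f|+C|\nabla f|^2\le C_0|\nabla f|^2 .
\]
Hence $\chi^2|\nabla f|^2+C_0f^2$ is a subsolution. It is bounded on the parabolic boundary of $\cU_2\times[0,T)$, and therefore everywhere on this set.
\end{proof}

\subsection{Noncollapsing and compactness}

We quote three classical results.

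\begin{theorem}[Perelman {\cite[Sections 3 and 4]{Per}}]\label{perelman}
There are $C,\kappa>0$ such that the following hold at each time $t\in[0,T)$.
\begin{enumerate}
\item[(i)] If $\int_M\zeta^2\,dV=1$ and $0<\sigma\le T$, then
\[
 \int_M\zeta^2\log\zeta^2\,dV\le\sigma\int_M(4|\nabla\zeta|^2+R\zeta^2)\,dV-2\log\sigma+C .
\]
\item[(ii)] A ball of radius $r\le1$ on which $|\Rm|\le r^{-2}$ has volume at least $\kappa r^4$.
\end{enumerate}
\end{theorem}

Given $a_i\in M$, $t_i\to T$ and $Q_i\to\infty$, put $g_i(t)=Q_i\,g(t_i+t/Q_i)$. In view of (ii), Hamilton's compactness theorem takes the following form.

\begin{theorem}[Hamilton \cite{Ham1}; see {\cite[Appendix E]{KL}}]\label{compactness}
Let $0<T_\infty\le\infty$. Suppose that for each $t_0\in(0,T_\infty)$ there is $C(t_0)$ such that, for every $A$ and all large $i$, the flow $g_i$ is defined and satisfies $|\Rm|\le C(t_0)$ on $B_{g_i(0)}(a_i,A)\times[-A,t_0]$. Then $(M,g_i(t),a_i)$ subconverges smoothly, along with the complex structure, to a complete K\"ahler Ricci flow $(X,g_\infty(t))$, $t\in(-\infty,T_\infty)$. The limit has bounded curvature on each $(-\infty,t_0]$ and is $\kappa$-noncollapsed at all scales.
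\end{theorem}

We call such an $X$ a \emph{blow-up limit}.

\begin{theorem}[Hamilton \cite{Ham2}, Perelman {\cite[11.3]{Per}}]\label{surfaces}
A complete ancient Ricci flow on an oriented real surface, with bounded curvature and $\kappa$-noncollapsed at all scales for some $\kappa>0$, is either flat or a shrinking round sphere.
\end{theorem}

(The usual statement assumes nonnegative curvature, which is automatic here by the maximum principle.) We also need a well-known consequence of Theorem \ref{perelman}(i), obtained by Davies' method; see \cite{CZ}.

\begin{lemma}\label{ultra}
If $U\ge0$ is continuous on $M\times[s,s+\tau]$ and caloric for $t>s$, where $0\le s<s+\tau<T$, then
\[
 \sup\nolimits_M U(\cdot,s+\tau)\le C\tau^{-2}\int_MU(\cdot,s)\,dV_{g(s)} .
\]
\end{lemma}

\begin{proof}
We may assume $U>0$. At time $s+\theta$, $0<\theta<\tau$, put $k=\tau/(\tau-\theta)$, $\zeta^2=U^k/\|U\|_k^k$ and $\sigma=\theta(\tau-\theta)/(2\tau)$. Since $\partial_t\,dV=-\frac12R\,dV$, differentiation gives
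\[
 \frac{d}{d\theta}\log\|U\|_k
 =\frac1\tau\int\Bigl(\zeta^2\log\zeta^2-\sigma(4|\nabla\zeta|^2+R\zeta^2)\Bigr)dV-\frac1{2k^2}\int R\zeta^2\,dV .
\]
The right side is at most $\tau^{-1}(C-2\log\sigma)+C$, whose integral over $(0,\tau)$ is at most $C-2\log\tau$.
\end{proof}

\section{Blow-up limits along collapsing fibers}

\subsection{Asymptotic orthogonality and splitting}

We work on $\cU_1\times[0,T)$. A sequence $(a_i,t_i)$ \emph{tends to $(q,T)$} if $z(a_i)\to0$ and $t_i\to T$. For a bounded function $\Phi$, let $\limsup\Phi$ be the largest limit of $\Phi(a_i,t_i)$ along such sequences.

For $j=3,4$ let $J_j$ be the Gram determinant of $\nabla x,\nabla y,\nabla f_j$. The vectors $\nabla x,\nabla y$ are orthogonal, have squared length $\frac12|dz|^2$, and span the normal space of the fiber. Using $|dz|^2=g_{w\bar w}/\det(g_{k\bar l})$ and $g_{z\bar w}=\phi_{z\bar w}$, we find for $P=|\partial_z|^2|dz|^2$ that
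\[
 J_j=\frac{|dz|^2\,|\partial_{\bar w}f_j|^2}{2\det(g_{k\bar l})},\qquad
 P-1=\frac{|\phi_{z\bar w}|^2}{\det(g_{k\bar l})} .
\]
Since $2\phi_z=f_3-\sqrt{-1}f_4$, it follows from \eqref{twosided} that
\begin{equation}\label{PJ}
 0\le P-1\le C(J_3+J_4).
\end{equation}

In the next two lemmas we fix $j\in\{3,4\}$ and consider the caloric map
\[
 \Psi=(z,f_j)\colon\cU_1\times[0,T)\to\CC\times\RR=\RR^3,\qquad |\nabla\Psi|^2\le\Lambda .
\]
The first lemma says that $\Psi$ misses a ball at the Type~I scale.

\begin{lemma}\label{gap}
There is a constant $B$ with the following property. For all sufficiently small $r>0$ and every $\xi_0=(z_0,b_0)\in\CC\times\RR$ with $|z_0|\le\frac12$, there is a point $\xi=(z_0,b_1)$ such that
\[
 |\xi-\xi_0|\le Br,\qquad |\Psi(\cdot,T-2r^2)-\xi|>r\quad\text{on }\cU_1 .
\]
\end{lemma}

\begin{proof}
Put $L=\sqrt{\Lambda+2}$ and $s=T-3r^2$, and assume $Lr<\frac12$ and $s\ge0$. Call $\xi\in\{z_0\}\times\RR$ \emph{hit} if $|\Psi(a,s+r^2)-\xi|\le r$ for some $a\in\cU_1$. By \eqref{bochner},
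\[
 \eta=L^2r^2-\Lambda(t-s)-|\Psi-\xi|^2
\]
is a subsolution on $\cU_1\times[s,s+r^2]$, and it is negative near $\partial\cU_1$. Let $U$ be the caloric function on $M$ whose value at time $s$ is $\max(\eta,0)$, extended by zero. Then $\eta\le U$ by the maximum principle. If $\xi$ is hit, Lemma \ref{ultra} gives
\[
 r^2\le\eta(a,s+r^2)\le Cr^{-4}\cdot L^2r^2\cdot\Vol_{g(s)}\{|\Psi(\cdot,s)-\xi|<Lr\}.
\]
So the set on the right has volume at least $cr^4$.

For the points $\xi=(z_0,b_0+2kLr)$, $k=0,1,2,\dots$, these sets are disjoint. They all lie in $\{|z-z_0|<Lr\}$, which has volume at most $Cr^4$ at time $s$ by \eqref{tube}. Hence at most $N$ of these points are hit, with $N$ independent of $r$ and $\xi_0$. One of the first $N+1$ is not hit, and we take $B=2NL$.
\end{proof}

\begin{lemma}\label{barrier}
Let $\Phi$ be a smooth bounded subsolution on $\cU_1\times[0,T)$, and let $m=\limsup\Phi$. Then there is a sequence tending to $(q,T)$ along which $\Phi\to m$ and $J_j\to0$.
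\end{lemma}

\begin{proof}
Otherwise there is $\delta>0$ such that $J_j\ge\delta$ on
\[
 W=\{|z|<\delta,\ t>T-\delta,\ \Phi\ge m-\delta\}.
\]
The Gram matrix of $\nabla x,\nabla y,\nabla f_j$ has trace at most $\Lambda$. On $W$ its eigenvalues are therefore at least $\lambda=\delta/\Lambda^2$.

Choose $(a_i,t_i)$ tending to $(q,T)$ with $\Phi(a_i,t_i)\to m$. For large $i$, apply Lemma \ref{gap} with $r=\sqrt{T-t_i}$ and $\xi_0=\Psi(a_i,t_i)$ to obtain $\xi$. On $\cU_1\times[t_i-r^2,t_i]$ define
\[
 \sigma=\frac{t-t_i+r^2}{r^2},\qquad \gamma=\xi+\sigma(\xi_0-\xi),\qquad
 b=1-\frac{|\Psi-\gamma|^2}{r^2},\qquad \psi=e^{-A\sigma}b^2 .
\]
The compact set $E_i=\{b\ge0\}$ lies in $\{|z-z(a_i)|\le r\}$. By the choice of $\xi$, it does not meet the initial time slice $t=t_i-r^2=T-2r^2$.

On $E_i\cap W$ we have $|\Psi-\gamma|\le r$ and $|\dot\gamma|\le B/r$, so
\begin{align*}
 r^2\Box b&=2\langle\Psi-\gamma,\dot\gamma\rangle+|\nabla\Psi|^2\le2B+\Lambda,\\
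 r^2|\nabla b|^2&\ge4\lambda r^{-2}|\Psi-\gamma|^2=4\lambda(1-b).
\end{align*}
Consequently
\begin{equation}\label{strict}
 r^2e^{A\sigma}\,\Box\psi\le-Ab^2+2(2B+\Lambda+2\lambda)b-4\lambda<0\quad\text{on }E_i\cap W,
\end{equation}
once we fix $A>(2B+\Lambda+2\lambda)^2/(4\lambda)$. This choice does not depend on $i$.

As $i\to\infty$ we have
\[
 \max\nolimits_{E_i}\Phi\le m+o(1),\qquad (\Phi+\delta\psi)(a_i,t_i)=m+\delta e^{-A}+o(1).
\]
So for large $i$ the maximum of $\Phi+\delta\psi$ over $E_i$ exceeds both $m$ and $\max_{E_i}\Phi$. A point where it is attained has $b>0$ and $t>t_i-r^2$, so $\Box(\Phi+\delta\psi)\ge0$ there. Since $\psi\le1$, this point also lies in $W$. This contradicts \eqref{strict} and $\Box\Phi\le0$.
\end{proof}

We now arrange for $J_3$ and $J_4$ to vanish along the same sequence.

\begin{proposition}\label{orth}
$P\to1$ along every sequence tending to $(q,T)$.
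\end{proposition}

\begin{proof}
The function $P=|\partial_z\otimes dz|^2$ is a bounded subsolution, by \eqref{holo} and \eqref{twosided}. Put
\[
 G_{kl}=\langle\nabla f_k,\nabla f_l\rangle,\qquad H=\sum\nolimits_k|\nabla^2f_k|^2 .
\]
By \eqref{bochner} and Lemma \ref{caloric}, we have $\Box\tr G=-H$ and $|\Box G_{kl}|+|\nabla G_{kl}|^2\le CH$. Each $J_j$ is a polynomial in the bounded functions $G_{kl}$, so $\Box J_j\le C_1H$. Thus, for any $\varepsilon>0$,
\[
 \Phi=P+\varepsilon\tr G\qquad\text{and}\qquad\Phi_j=\Phi+\varepsilon J_j/C_1\quad(j=3,4)
\]
are bounded subsolutions. By Lemma \ref{barrier}, $\limsup\Phi_j$ is attained along a sequence with $J_j\to0$. Hence $\limsup\Phi_j\le\limsup\Phi$ for $j=3,4$.

Take a sequence attaining $\limsup\Phi$. Since $J_j\ge0$, the last inequality forces both $J_3$ and $J_4$ to tend to zero along it. By \eqref{PJ}, $P\to1$ along it. Therefore
\[
 \limsup P\le\limsup\Phi\le1+\varepsilon\Lambda ,
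\]
and we let $\varepsilon\to0$.
\end{proof}

\begin{proposition}\label{split}
Let $X$ be a blow-up limit with $p(a_i)\to q\in\Sigma\setminus\Delta$. Then the flow on $X$ is a product $\CC\times Y$, where $Y$ is flat or a shrinking round sphere.
\end{proposition}

\begin{proof}
In a product chart at $q$, put
\[
 u_i=Q_i^{1/2}\bigl(z-z(a_i)\bigr),\qquad V_i=Q_i^{-1/2}\partial_z .
\]
The norms of $du_i$ and $V_i$ for $g_i$ equal those of $dz$ and $\partial_z$ for $g$. So they obey \eqref{twosided}, and $z\to0$ uniformly on $g_i(0)$-balls of fixed radius about $a_i$. By elliptic estimates, $u_i$ and $V_i$ subconverge smoothly to a holomorphic function $u$ and a holomorphic vector field $V$ on $X$. The function $h=|du|^2$ satisfies $c\le h\le C$, and Proposition \ref{orth} gives $|V|^2h\equiv1$ at all times. By \eqref{holo}, both $\log h$ and $-\log h=\log|V|^2$ are subsolutions. Hence $\log h$ is caloric.

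On each interval $(-\infty,t_0]$ the flow has bounded geometry, so interior estimates for $u$ bound $\nabla\log h$. By \eqref{bochner},
\[
 (t-s)|\nabla\log h|^2+(\log h)^2
\]
is a bounded subsolution on $X\times[s,t_0]$. The maximum principle for complete flows with bounded curvature gives $(t-s)|\nabla\log h|^2\le\sup(\log h)^2$. Letting $s\to-\infty$, we see that $h$ is constant in space, and hence in time. Now \eqref{holo} gives $\nabla du=0$.

The gradients of $\operatorname{Re}u$ and $\operatorname{Im}u$ are thus parallel, orthogonal and nonzero. They lie in the kernel of the Ricci tensor, so they do not depend on $t$. Their flows split $X$ as $\CC\times Y$ with $Y=u^{-1}(0)$. The factor $Y$ is a complete ancient flow on a Riemann surface. It inherits the curvature bounds and the noncollapsing at all scales, so Theorem \ref{surfaces} applies.
\end{proof}

\subsection{Proof of the main results}

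\begin{proof}[Proof of Theorem \ref{main}]
By compactness of $\cK$, it is enough to bound $(T-t)|\Rm|$ on $\cU_{1/2}$ in each product chart. We use the standard selection of points from \cite[Section 16]{Ham2}. For $T'<T$ put
\[
 d=\min\bigl\{1-|z|,\sqrt{T'-t}\bigr\}\quad\text{on }\cU_1\times[0,T'].
\]
If $d^2|\Rm|$ is bounded independently of $T'$, the estimate follows on letting $T'\to T$.

Otherwise there are times $T'_i<T$ and maximum points $(a_i,t_i)$ of the corresponding functions $d^2|\Rm|$ such that
\[
 d_i^2Q_i\to\infty,\qquad\text{where }d_i=d(a_i,t_i),\quad Q_i=|\Rm|(a_i,t_i).
\]
As $d_i\le1$, we have $Q_i\to\infty$ and so $t_i\to T$. On
\[
 \{|z-z(a_i)|\le d_i/2\}\times[0,\,t_i+d_i^2/2]
\]
we have $d\ge d_i/2$, and hence $|\Rm|\le4Q_i$. By \eqref{twosided}, the first factor contains $B_{g(t_i)}(a_i,cd_i)$. Theorem \ref{compactness} therefore yields a blow-up limit with $T_\infty=\infty$ and with $|\Rm|=1$ at the base point at time $0$.

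Along a subsequence, $p(a_i)$ converges in the disc $\{|z|\le1\}\subset\Sigma\setminus\Delta$. By Proposition \ref{split}, the limit is $\CC\times Y$, and since it is not flat, $Y$ is a shrinking round sphere. Such a sphere disappears in finite time, contradicting $T_\infty=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rate}]
Take $Q_i=(T-t_i)^{-1}$. Apply Theorem \ref{main} to a compact neighborhood of $\cK$ in $\Sigma\setminus\Delta$. Together with Lemma \ref{schwarz}, this verifies the hypothesis of Theorem \ref{compactness} with $T_\infty=1$. By Proposition \ref{split}, a subsequence converges to $\CC\times Y$ with $Y=u^{-1}(0)$.

The set $u_i^{-1}(0)$ is the fiber through $a_i$, and it has area $4\pi$ for $g_i(0)$. Since $u_i\to u$ smoothly and $du\ne0$, every compact domain in $Y$ is a smooth limit of domains in these fibers. So $Y$ has area at most $4\pi$ at time $0$. A complete flat surface that is noncollapsed at all scales has infinite area, so $Y$ is a round sphere.

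The domains approximating $Y$ itself are then closed surfaces, so they are the whole fibers. Thus the rescaled fibers converge smoothly to the round sphere of area $4\pi$, whose diameter is $\pi$. The sequence $(a_i,t_i)$ was arbitrary, so the convergence of the diameters is uniform over $\cK$.
\end{proof}

\end{document}
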